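\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Isospectral finiteness for Dirac and magnetic operators]{Isospectral finiteness for Dirac operators and magnetic Laplacians on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

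\begin{abstract}
We show that only finitely many closed hyperbolic surfaces share a given Dirac spectrum. The same holds for the Laplacian twisted by an unknown flat or projectively flat unitary bundle of any rank. This extends McKean's finiteness theorem to operators whose trace formula permits closed geodesics to cancel. To control the cancellation we twist by a quasi-Fuchsian representation and apply Schur's inequality to the resulting non-selfadjoint heat operator. We also extend Wolpert's theorem on generic surfaces to these operators.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{magnetic bundle} on a hyperbolic surface $X$ is a Hermitian vector bundle $E$ with a unitary connection of curvature $-iB\,\vol\cdot\mathrm{Id}$, where $B$ is a real constant. All surfaces in this paper are closed, connected and oriented. We study the inverse spectral problem for the Laplacian $\Delta_E=\nabla^*\nabla$. For $B=0$ this is the Laplacian twisted by a unitary representation of $\pi_1(X)$. In rank one it describes a constant magnetic field together with Aharonov--Bohm fluxes. On a half-spinor bundle it is, up to an additive constant, the square of the Dirac operator.

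Our main result is that the spectrum leaves only finitely many choices for the surface, even when nothing is known about the bundle.

\begin{theorem}\label{thm.main}
Let $\Lambda$ be a sequence of real numbers. Up to isometry, only finitely many hyperbolic surfaces $X$ carry a magnetic bundle $E$ for which the spectrum of $\Delta_E$, with multiplicities, is $\Lambda$.
\end{theorem}

Neither the genus of $X$ nor the rank, field strength or holonomy of $E$ is prescribed. For the Dirac operator we obtain the following.

\begin{corollary}\label{cor.dirac}
Up to isometry, only finitely many Riemannian spin surfaces have the same Dirac spectrum as a given hyperbolic spin surface. In particular, a hyperbolic metric has no nontrivial Dirac isospectral deformation.
\end{corollary}

For the trivial line bundle, Theorem \ref{thm.main} is due to McKean \cite{McKean}. Buser made that result quantitative \cite{Buser}, and M\"uller extended it to surfaces with cusps \cite{Mueller92}. These proofs use the fact that every closed geodesic contributes a positive term to Selberg's trace formula, so that every length can be heard. The trace formula is available for magnetic bundles \cite{Hejhal, CGO} and for the Dirac operator \cite{BS}, and Stan \cite{Stan} derived from it a version of Huber's theorem for spinors. In these formulas, however, each geodesic is weighted by the trace of its holonomy, and geodesics of equal length can cancel. Inverse results for connections on a known manifold avoid this problem by assuming that the length spectrum is simple \cite{CL, DF}. That assumption fails on every hyperbolic surface \cite[\S3.7]{Buser}. To our knowledge, finiteness was open even for the Dirac operator and for flat line bundles.

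Cancellation does occur, along whole families of surfaces. Suppose that $X$ has an orientation-preserving isometric involution $\phi$ which moves a spin structure. The two spin structures differ by a nontrivial character $\psi:\pi_1(X)\to\{\pm1\}$. Whenever $\psi(\gamma)=-1$, the contributions of $\gamma$ and $\phi(\gamma)$ to the Dirac trace formula are opposite. Thus half of all closed geodesics drop out. To prove Theorem \ref{thm.main} we must exclude a deformation along which \emph{every} geodesic of non-constant length drops out.

We do this without identifying any geodesic that survives. If such a deformation existed, its complexification would give a family of representations $\sigma:\pi_1(X)\to SL(2,\bbC)$ for which certain non-selfadjoint Laplacians on $X$, twisted by $\sigma$, all have the same eigenvalues. Schur's inequality bounds these eigenvalues in terms of the energy of an equivariant metric for $\sigma$. We show in \S\ref{sec.energy} that the bound is asymptotically sharp when $\sigma$ uniformizes $X$. But the energy decreases in the imaginary directions, which gives a contradiction. Non-unitary twists were brought into the trace formula by M\"uller \cite{Mueller11}. The use of Weyl-type inequalities to control imaginary parts of eigenvalues is familiar from Sj\"ostrand's work on damped waves \cite{Sjostrand}. The decrease of the energy is a case of Hitchin's Morse index computation \cite{Hitchin}.

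Call a hyperbolic surface of genus $g$ \emph{generic} if the traces of its Fuchsian group generate a field of transcendence degree $6g-6$ over $\bbQ$. The non-generic surfaces form a countable union of proper analytic subsets of Teichm\"uller space. The method of Wolpert \cite{Wolpert} (see also \cite{BLS}) adapts to give a complement to Theorem \ref{thm.main}.

\begin{theorem}\label{thm.generic}
Let $E\to X$ and $E'\to X'$ be magnetic bundles of the same rank, with $\Delta_E$ and $\Delta_{E'}$ isospectral. If $X$ is generic, then $X'$ is isometric to $X$. The Dirac spectrum of a generic surface determines its spin structure as well.
\end{theorem}

The hypothesis on ranks cannot be dropped, since pushing a bundle forward under a finite covering preserves its spectrum. We do not claim that the bundle in Theorem \ref{thm.main} is determined up to finitely many possibilities, and our proof gives no explicit bound on the number of surfaces.

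\section{Heat traces and closed geodesics}\label{sec.trace}

Let $X=\Gamma\backslash\bbH$ have genus $g$ and area $A=4\pi(g-1)$, and let $E$ be a magnetic bundle of rank $n$ and field strength $B$. Closed geodesics will be oriented and not necessarily primitive, so they correspond to the nontrivial conjugacy classes of $\Gamma$. We write $\ell(\gamma)$ for the length of $\gamma$, and $m(\gamma)$ for the number of times it covers a primitive geodesic. The trace of the holonomy of $E$ around $\gamma$ is denoted $a_E(\gamma)$.

The heat kernel of the lift of $E$ to $\bbH$ has the form $k_t(d(x,y))P_{xy}$. Here $P_{xy}$ is parallel transport along the geodesic from $y$ to $x$, and $k_t$ is a real function which depends only on $|B|$. The diamagnetic inequality gives $|k_t(r)|\le Ct^{-1}e^{-r^2/4t}$. We will also use the standard expansions \cite{Gilkey}, for $t\to0$ and $r$ bounded:
\begin{align}
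k_t(0)&=\frac1{4\pi t}\Bigl(1-\frac t3+\Bigl(\frac1{15}-\frac{B^2}6\Bigr)t^2+O(t^3)\Bigr),\label{eq.diag}\\
k_t(r)&=\frac1{4\pi t}e^{-r^2/4t}\bigl(1+O(t+r^2)\bigr).\label{eq.offdiag}
\end{align}

Let $\sigma$ be a finite-dimensional representation of $\Gamma$, not necessarily unitary, and let $V_\sigma$ be the associated flat bundle. The tensor product connection on $E\otimes V_\sigma$ defines an operator $L_\sigma=-\tr\nabla^2$, which lifts to $\Delta_E\otimes1$ on $\bbH$. Its heat operator $K^\sigma_t$ has kernel
\begin{equation}\label{eq.kernel}
K_t^\sigma(x,y)=\sum_{\gamma\in\Gamma}k_t(d(x,\gamma y))\,(P_{x,\gamma y}\circ\gamma)\otimes\sigma(\gamma).
\end{equation}
The sum converges absolutely and locally uniformly, because $\|\sigma(\gamma)\|$ grows at most exponentially in $d(x,\gamma x)$. Thus $K_t^\sigma$ is Hilbert--Schmidt for any choice of Hermitian metric on $V_\sigma$. By the semigroup property it is of trace class, and its trace is the integral of the kernel over the diagonal.

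\begin{proposition}\label{prop.trace}
For all $t>0$,
\begin{equation}\label{eq.trace}
\Tr K_t^\sigma=nA(\dim\sigma)\,k_t(0)+\sum_\gamma\frac{a_E(\gamma)}{m(\gamma)}\,\tr\sigma(\gamma)\,G_t(\ell(\gamma)),
\end{equation}
where the sum is over closed geodesics and
\[
G_t(\ell)=\frac{e^{-t(B^2+1/4)}}{\sqrt{4\pi t}}\,\frac{\ell\,e^{-\ell^2/4t}}{2\sinh(\ell/2)}.
\]
\end{proposition}

\begin{proof}
For trivial $\sigma$ this is Selberg's trace formula with arbitrary weight \cite{Hejhal, CGO}. It is obtained by integrating (\ref{eq.kernel}) over the diagonal, one conjugacy class at a time. Inserting $\sigma$ multiplies the integral for the class of $\gamma$ by $\tr\sigma(\gamma)$.
\end{proof}

For $\ell>0$ we set
\[
w(\ell)=\sum_{\ell(\gamma)=\ell}\frac{a_E(\gamma)}{m(\gamma)}.
\]
This function has finite support in every bounded interval.

\begin{lemma}\label{lem.w}
The spectrum of $\Delta_E$ determines $n(g-1)$, $|B|$ and the function $w$.
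\end{lemma}

\begin{proof}
Take $\sigma$ trivial in (\ref{eq.trace}). The sum over geodesics is $O(e^{-c/t})$ as $t\to0$, so $nA$ and $B^2$ can be read off from (\ref{eq.diag}). This fixes the first term on the right. What remains is a known factor times a Dirichlet series in the variable $1/4t$, whose coefficients give $w$.
\end{proof}

The shortest geodesic may be invisible to $w$. Nevertheless its length is controlled.

\begin{lemma}\label{lem.systole}
Suppose that $0<\delta\le1$ and that $w$ vanishes on $(0,\delta)$. Put $N=n(6g-6)$. Then every closed geodesic on $X$ has length at least $\delta(2N)^{-(3g-2)}$.
\end{lemma}

\begin{proof}
The primitive geodesics of length less than $1$ are simple and pairwise disjoint \cite[Ch.~4]{Buser}. Up to orientation there are at most $3g-3$ of them. Hence there is some $\eta=\delta(2N)^{-j}$, with $0\le j\le3g-3$, such that no primitive length lies in $[\eta/2N,\eta)$. If the lemma fails, the set $\mathcal P$ of primitive geodesics of length less than $\eta$ is not empty. Let $U_\gamma$ be the holonomy of $E$ around $\gamma$, and consider
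\[
F(s)=\prod_{\gamma\in\mathcal P}\det\bigl(1-U_\gamma e^{-s\ell(\gamma)}\bigr).
\]
This is a finite sum of terms $c_\lambda e^{-s\lambda}$ with $0\le\lambda<\eta/2$. The largest exponent is positive, and its coefficient has modulus one. On the other hand, as $s\to+\infty$,
\[
\log F(s)=-\sum_{\ell<\eta}w(\ell)e^{-s\ell}+O(e^{-s\eta})=O(e^{-s\eta}).
\]
This forces $F\equiv1$, a contradiction.
\end{proof}

\section{Schur's inequality and the energy}\label{sec.energy}

From now on $\sigma$ takes values in $SL(2,\bbC)$, and Hermitian metrics $h$ on $V_\sigma$ are required to induce the flat metric on $\det V_\sigma$. The flat connection splits as $\nabla^h+\Psi$, where $\nabla^h$ is unitary and $\Psi$ is a one-form with values in traceless Hermitian endomorphisms. The \emph{energy} of $h$ is
\[
\mathcal E(\sigma,h)=\int_X|\Psi|^2\,\vol,\qquad|\Psi|^2=\tr\Psi(e_1)^2+\tr\Psi(e_2)^2,
\]
where $e_1,e_2$ is an orthonormal frame.

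Let $\sigma_0:\Gamma\to SL(2,\bbR)$ be a lift of the inclusion $\Gamma\subset PSL(2,\bbR)$. The bundle $V_0=V_{\sigma_0}$ has a canonical metric $h_0$, given at the point $x=b\cdot i\in\bbH$, $b\in SL(2,\bbR)$, by $v\mapsto|b^{-1}v|^2$. We recall its structure; see \cite[\S11]{Hitchin}. With the connection $\nabla^{h_0}$, it is the spinor bundle
\[
V_0=S^+\oplus S^-,\qquad S^\pm=K_X^{\pm1/2},
\]
of a spin structure on $X$. The form $\Psi_0$ is parallel, and $\Psi_0(v)=\frac i2c(v)$, where $c$ is Clifford multiplication. In particular, $\Psi_0(v)^2=|v|^2/4$, and
\[
\mathcal E(\sigma_0,h_0)=A.
\]
The holonomy of $\nabla^{h_0}$ around a closed geodesic $\gamma$ is a sign $\varepsilon(\gamma)=\pm1$. The endomorphism $\Psi_0(\dot\gamma)$ is parallel along $\gamma$ and has eigenvalues $\pm\frac12$. It follows that
\begin{equation}\label{eq.sign}
\tr\sigma_0(\gamma)=2\varepsilon(\gamma)\cosh(\ell(\gamma)/2).
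\end{equation}

The main estimate of this paper is the following.

\begin{proposition}\label{prop.schur}
Let $E$ be a magnetic bundle on $X$, and let $\sigma:\Gamma\to SL(2,\bbC)$ be a representation such that $\Tr K_t^\sigma=\Tr K_t^{\sigma_0}$ for all $t>0$. Then $\mathcal E(\sigma,h)\ge A$ for every metric $h$.
\end{proposition}

The proof compares two expansions. We first compute the eigenvalues for $\sigma_0$.

\begin{lemma}\label{lem.model}
Let $\mu_j(t)$ be the eigenvalues of $K_t^{\sigma_0}$, repeated according to algebraic multiplicity. Then, as $t\to0$,
\[
\sum_j|\mu_j(t)|^2=\frac{nA}{4\pi t}+\frac{nA}{12\pi}+O(t).
\]
\end{lemma}

\begin{proof}
Let $\nabla$ be the unitary connection on $E\otimes V_0$, and let $D=\sum c(e_i)\nabla_{e_i}$ be the twisted Dirac operator. The involution $\omega=-ic(e_1)c(e_2)$ anticommutes with $D$. Since the scalar curvature is $-2$, the Lichnerowicz formula reads
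\begin{equation}\label{eq.lich}
D^2=\nabla^*\nabla-\tfrac12+B\omega.
\end{equation}
Because $\Psi_0$ is parallel,
\[
L_{\sigma_0}=\nabla^*\nabla-2\sum\Psi_0(e_i)\nabla_{e_i}-\sum\Psi_0(e_i)^2=D^2-iD-B\omega.
\]
Thus the eigenspaces of $D^2$ are invariant under $L_{\sigma_0}$ and $K_t^{\sigma_0}$. They are finite-dimensional and form an orthogonal decomposition. On the eigenspace $D^2=\nu^2$ we have $(iD+B\omega)^2=B^2-\nu^2$. Hence, if $\nu^2\ge B^2$, every eigenvalue of $L_{\sigma_0}$ on this space has real part $\nu^2$. The finitely many remaining eigenvalues each contribute $1+O(t)$, so
\[
\sum_j|\mu_j(t)|^2=\Tr e^{-2tD^2}+O(t).
\]
The two bundles $E\otimes S^\pm$ are magnetic. By (\ref{eq.diag}), (\ref{eq.trace}) and (\ref{eq.lich}),
\[
\Tr e^{-sD^2}=\sum_\pm e^{s(1/2\pm B)}\frac{nA}{4\pi s}\Bigl(1-\frac s3+O(s^2)\Bigr)=\frac{nA}{2\pi s}\Bigl(1+\frac s6+O(s^2)\Bigr).
\]
Setting $s=2t$ gives the result.
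\end{proof}

\begin{lemma}\label{lem.hs}
For any $\sigma$ and $h$, the Hilbert--Schmidt norm defined by $h$ satisfies
\[
\|K_t^\sigma\|_{HS}^2=\frac{nA}{4\pi t}+\frac{nA}{12\pi}+\frac n{4\pi}\bigl(\mathcal E(\sigma,h)-A\bigr)+O(t^{1/2}).
\]
\end{lemma}

\begin{proof}
Fix $r_0$ smaller than half the injectivity radius of $X$. The terms of (\ref{eq.kernel}) with $d(x,\gamma y)>r_0$ contribute $O(e^{-c/t})$ in total, and there is at most one other term. Up to such an error, therefore,
\[
\|K_t^\sigma\|_{HS}^2=n\int_X\int_{d(x,y)\le r_0}k_t(d(x,y))^2\,\tr(Q_{xy}^*Q_{xy})\,dy\,dx,
\]
where $Q_{xy}$ is parallel transport in the flat bundle $V_\sigma$. Consider the geodesic leaving a point in the unit direction $v$, and use a $\nabla^h$-parallel orthonormal frame along it. Then $Q'=-\Psi Q$ and $Q(0)=1$. Since $\Psi$ is Hermitian and traceless, at distance $r$ we find
\[
\tr Q^*Q=2+2r^2\tr\Psi(v)^2+O(r^3).
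\]
The average of this expression over $v$ is $2+r^2|\Psi|^2+O(r^3)$.

The semigroup property on $\bbH$ gives $\int_{\bbH}k_t^2=k_{2t}(0)$. From (\ref{eq.offdiag}) we obtain
\[
\int_{r\le r_0}k_t^2\,r^2=\frac1{4\pi}+O(t),\qquad\int_{r\le r_0}k_t^2\,r^3=O(t^{1/2}).
\]
Hence
\[
\|K_t^\sigma\|_{HS}^2=2nA\,k_{2t}(0)+\frac n{4\pi}\mathcal E(\sigma,h)+O(t^{1/2}).
\]
By (\ref{eq.diag}), the first term is $nA/4\pi t-nA/6\pi+O(t)$, which yields the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.schur}]
Since $(K_t^\sigma)^p=K_{pt}^\sigma$, all powers of $K_t^\sigma$ and $K_t^{\sigma_0}$ have the same traces. The two operators therefore have the same Fredholm determinant, and so the same nonzero eigenvalues $\mu_j(t)$, with the same algebraic multiplicities. Schur's inequality \cite[Thm.~1.15]{Simon} states that
\[
\sum_j|\mu_j(t)|^2\le\|K_t^\sigma\|_{HS}^2.
\]
Insert Lemmas \ref{lem.model} and \ref{lem.hs}, and let $t\to0$.
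\end{proof}

A tangent vector to $\Hom(\Gamma,SL(2,\bbC))$ at $\sigma_0$ is a cocycle with values in $\mathfrak{sl}(2,\bbC)$, for the adjoint action. The next statement says that the conclusion of Proposition \ref{prop.schur} fails in every purely imaginary direction. The calculation is given in Appendix \ref{sec.app}.

\begin{proposition}\label{prop.down}
Let $\sigma_\tau$, $\tau\in(-1,1)$, be a smooth curve of representations through $\sigma_0$, with initial velocity $iu$. Assume that $u$ is a real cocycle whose class in $H^1(\Gamma,\mathfrak{sl}(2,\bbR))$ is nonzero. Then for all small $\tau\ne0$ there is a metric $h$ with $\mathcal E(\sigma_\tau,h)<A$.
\end{proposition}

\section{Isospectral finiteness}\label{sec.finite}

In this section we prove Theorem \ref{thm.main}. Suppose that $E_k\to X_k$ is an infinite sequence of isospectral magnetic bundles, with the $X_k$ pairwise non-isometric. By Lemma \ref{lem.w} they share the same function $w$, and after passing to a subsequence we may assume that $g$, $n$ and $B$ are constant. Lemma \ref{lem.systole} and Mumford's compactness theorem \cite{Mumford} allow us to assume further that the $X_k$ are metrics on a fixed surface $\Sigma$ which converge smoothly to a hyperbolic metric. Put $\pi=\pi_1(\Sigma)$. Closed geodesics on all of the $X_k$ are now labeled by the conjugacy classes of $\pi$, and we write $\ell_k(\gamma)$ for their lengths. Choose lifts $\sigma_k:\pi\to SL(2,\bbR)$ of the uniformizing representations.

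The bundles can also be described by points of a fixed variety. Let $p:SX_k\to X_k$ be the unit tangent bundle, and let $\theta$ be the Levi-Civita connection form, normalized by $d\theta=p^*\vol$. The connection $p^*\nabla+iB\theta$ on $p^*E_k$ is flat. We identify $SX_k$ with the bundle of tangent directions of $\Sigma$, and denote its fundamental group by $\hat\pi$. We then have a holonomy representation $\rho_k:\hat\pi\to U(n)$. The form $\theta$ vanishes along the geodesic flow, so
\[
a_{E_k}(\gamma)=\tr\rho_k(\hat\gamma),
\]
where $\hat\gamma$ is the class of the velocity curve of the geodesic $\gamma$. This class does not depend on $k$, since closed geodesics vary continuously over the connected space of hyperbolic metrics.

Consider the points $(\sigma_k,\rho_k)$ of the affine variety
\[
\Hom(\pi,SL(2,\bbC))\times\Hom(\hat\pi,GL(n,\bbC)).
\]
Pass to an infinite subsequence whose Zariski closure is minimal among the closures of infinite subsequences. This closure is irreducible, and we have the following dichotomy:
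\begin{enumerate}
\item[$(*)$] A regular function that vanishes at $(\sigma_k,\rho_k)$ for infinitely many $k$ vanishes there for all $k$.
\end{enumerate}
Let $Z\subset\Hom(\pi,SL(2,\bbC))$ be the Zariski closure of the $\sigma_k$, which is also irreducible. Write $t_\gamma$ for the function $\sigma\mapsto\tr\sigma(\gamma)$ on $Z$.

We group the closed geodesics into \emph{packets}, by putting $\gamma$ and $\gamma'$ in the same packet if $t_\gamma^2=t_{\gamma'}^2$ on $Z$. The members of a packet have the same length on each $X_k$, so packets are finite. A packet is \emph{moving} if the function $t_\gamma^2$ is not constant on $Z$.

\begin{lemma}[Moving packets cancel]\label{lem.cancel}
If $\fc$ is a moving packet, then for every $k$,
\[
\sum_{\gamma\in\fc}\frac{a_{E_k}(\gamma)}{m(\gamma)}=0.
\]
\end{lemma}

\begin{proof}
Since the metrics converge, the lengths $\ell_k(\fc)$ are bounded by some number $R$, and only finitely many $\gamma$ satisfy $\ell_k(\gamma)\le R$ for some $k$. If such a $\gamma$ is not in $\fc$, then by $(*)$ the equation $\ell_k(\gamma)=\ell_k(\fc)$ holds for only finitely many $k$. So for large $k$ the geodesics of length $\ell_k(\fc)$ on $X_k$ are exactly the members of $\fc$, and the sum in question equals $w(\ell_k(\fc))$.

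By $(*)$ again, the sequence $\ell_k(\fc)$ takes each value only finitely often. As $w$ has finite support in $(0,R]$, the sum vanishes for large $k$. It is the value at $\rho_k$ of the regular function $\sum_{\gamma\in\fc}\tr\rho(\hat\gamma)/m(\gamma)$, so by $(*)$ it vanishes for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The surfaces $X_k$ are distinct, so some trace function $t_\beta$ is not constant on $Z$. The smooth points of $Z$ at which $dt_\beta\ne0$ form a nonempty Zariski open set, which must contain one of the $\sigma_k$. Fix this $k$, and write $X=X_k$, $E=E_k$ and $\sigma_0=\sigma_k$.

The variety $Z$ is the closure of a set of real points. Its tangent space at $\sigma_0$ is therefore invariant under complex conjugation, and so contains a real cocycle $u$ with $dt_\beta(u)\ne0$. Coboundaries do not change traces, so the class of $u$ is nonzero. Since $Z$ is a complex manifold near $\sigma_0$, it contains a smooth curve through $\sigma_0$ with velocity $iu$. By Proposition \ref{prop.down}, there are a point $\sigma\in Z$ and a metric $h$ such that
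\begin{equation}\label{eq.small}
\mathcal E(\sigma,h)<A.
\end{equation}

Now let $S^+$ be the half-spinor bundle of $\sigma_0$, and form the operators $K_t^\sigma$, for $\sigma\in Z$, from the magnetic bundle $E\otimes S^+$. The holonomy traces of this bundle are $a_E(\gamma)\varepsilon(\gamma)$. By Proposition \ref{prop.trace},
\begin{equation}\label{eq.packets}
\Tr K_t^\sigma=2nA\,k_t(0)+\sum_\fc\sum_{\gamma\in\fc}\frac{a_E(\gamma)}{m(\gamma)}\,\varepsilon(\gamma)t_\gamma(\sigma)\,G_t(\ell(\gamma)),
\end{equation}
where $k_t$ and $G_t$ correspond to the field strength of $E\otimes S^+$.

If $\gamma$ and $\gamma'$ lie in the same packet, then $t_\gamma=\pm t_{\gamma'}$ identically, because $Z$ is irreducible. Evaluating at $\sigma_0$ and using (\ref{eq.sign}), we see that
\[
\varepsilon(\gamma)t_\gamma=\varepsilon(\gamma')t_{\gamma'}.
\]
Thus the factor $\varepsilon(\gamma)t_\gamma(\sigma)G_t(\ell(\gamma))$ is the same for all members of a packet. By Lemma \ref{lem.cancel}, the moving packets contribute nothing to (\ref{eq.packets}). For every other packet, $t_\gamma$ is constant on $Z$.

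We conclude that $\Tr K_t^\sigma=\Tr K_t^{\sigma_0}$ for all $\sigma\in Z$ and all $t>0$. Proposition \ref{prop.schur} now contradicts (\ref{eq.small}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.dirac}]
On a spin surface with Gauss curvature $\kappa$, the heat expansion \cite{Gilkey} is
\[
\Tr e^{-tD^2}=\frac1{2\pi t}\int\Bigl(1-\frac\kappa6\,t-\frac{\kappa^2}{60}\,t^2\Bigr)\vol+O(t^2).
\]
The spectrum thus determines $\int(\kappa+1)^2\,\vol$. Hence a surface that is Dirac isospectral to a hyperbolic one is itself hyperbolic. On a hyperbolic surface $D^2=\nabla^*\nabla-\frac12$, and the bundles $S^\pm$ are complex conjugate. So the spectrum of $D$ determines that of $\Delta_{S^+}$, and Theorem \ref{thm.main} applies. Each surface has only finitely many spin structures.
\end{proof}

\begin{remark}
The same conclusion holds for Dirac operators on hyperbolic surfaces twisted by an unknown flat unitary bundle $F$: the spectrum leaves finitely many choices for the surface. Such an operator has index zero, so its spectrum determines that of $\Delta_{S^+\otimes F}$.
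\end{remark}

\section{Generic surfaces}\label{sec.generic}

We turn to Theorem \ref{thm.generic}. Let $\cT$ be the Teichm\"uller space of $\Sigma$, and let $\ell_\gamma$ be the length function of $\gamma$ on $\cT$. Lift the uniformizing representations continuously to $SL(2,\bbR)$. The traces $t_\gamma$ are then real-analytic functions on $\cT$ of constant sign. They generate a finitely generated $\bbQ$-algebra $\cA$, which is a domain of transcendence degree $6g-6$. Resolving crossings by the trace identity shows that the traces of simple curves already generate $\cA$. We will use the standard fact that $\cT$ is a connected component of the space of real characters \cite{Goldman88}, and hence of $\Hom(\cA,\bbR)$.

A point of $\cT$ is generic exactly when no nonzero element of $\cA$ vanishes there. Call a real-analytic function on $\cT$ \emph{algebraic} if it is algebraic over $\cA$. These functions form a ring, which contains $e^{q\ell_\gamma}$ for all $q\in\bbQ$. A nonzero algebraic function satisfies a polynomial equation over $\cA$ with nonzero constant term. Therefore an algebraic function that vanishes at a generic point vanishes identically.

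\begin{lemma}\label{lem.simple}
Let $X$ be generic, and let $\gamma$ be a simple closed geodesic. Then
\[
w(j\ell_\gamma(X))=\frac2j\re\tr U_\gamma^j
\]
for all $j\ge1$, where $U_\gamma$ is the holonomy of $E$ around $\gamma$. This number is nonzero for some $j\le2n$.
\end{lemma}

\begin{proof}
If $\ell_\beta(X)=j\ell_\gamma(X)$, then $\ell_\beta=j\ell_\gamma$ on all of $\cT$. Evaluating on a surface where $\gamma$ is very short and no other primitive geodesic is short, we find that $\beta=\gamma^{\pm j}$. This proves the formula. The matrix $U_\gamma\oplus U_\gamma^{-1}$ is invertible, so by Newton's identities its first $2n$ powers cannot all be traceless.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.generic}]
By Lemma \ref{lem.w}, the surfaces $X$ and $X'$ have the same genus and the same function $w$. We regard both as points of $\cT$. By Lemma \ref{lem.simple}, for each simple curve $\gamma$ there are a closed curve $\gamma^*$ and an integer $j_\gamma\ge1$ with
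\[
\ell_\gamma(X)=\ell_{\gamma^*}(X')/j_\gamma.
\]
The traces of $X$ are thus algebraic over those of $X'$. Hence $X'$ is generic too, and the roles of the two surfaces are symmetric.

For $Y\in\cT$ and $\gamma$ simple, assign to $t_\gamma$ the value $\pm2\cosh(\ell_{\gamma^*}(Y)/2j_\gamma)$, with the sign of $t_\gamma$. These values satisfy all the relations of $\cA$ when $Y=X'$. They are algebraic functions of $Y$, so they satisfy the relations for all $Y$. We obtain a continuous map $\cT\to\Hom(\cA,\bbR)$ that takes $X'$ to $X$. Its image must lie in the component $\cT$. Thus we have a map $\Phi:\cT\to\cT$ such that
\[
\ell_\gamma\circ\Phi=\ell_{\gamma^*}/j_\gamma\qquad(\gamma\text{ simple}).
\]
Because $\Phi(X')$ is generic, composition with $\Phi$ preserves the class of algebraic functions. In the same way we construct a map $\Phi'$ with $\Phi'(X)=X'$. The algebraic functions $t_\gamma\circ\Phi'\circ\Phi-t_\gamma$ vanish at $X'$, and hence everywhere. By symmetry, $\Phi$ and $\Phi'$ are mutually inverse.

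The length function of a closed curve has infimum zero if and only if the curve is a power of a simple one. Consequently
\[
\ell_\gamma\circ\Phi=q_\gamma\,\ell_{\phi(\gamma)},
\]
where $q_\gamma>0$ and $\phi$ is a permutation of the unoriented simple curves. Two distinct simple curves are disjoint exactly when they can be made arbitrarily short simultaneously. So $\phi$ is an automorphism of the curve complex. By Ivanov's theorem \cite{Ivanov} it is induced by a diffeomorphism of $\Sigma$, and after changing the marking of $X'$ we may assume that $\phi$ is the identity.

Given a simple curve $\beta$, choose a simple curve $\gamma$ that crosses it $b>0$ times. Pinch $\gamma$ while keeping the other Fenchel--Nielsen coordinates fixed. Along this path,
\[
\ell_\beta=2b\log(1/\ell_\gamma)+O(1).
\]
The collar lemma, applied to the image of the path under $\Phi$, gives
\[
q_\beta\ell_\beta\ge2b\log(1/q_\gamma\ell_\gamma)-O(1).
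\]
Hence $q_\beta\ge1$. The same argument for $\Phi'$ gives $q_\beta\le1$. Thus $\Phi$ preserves all simple lengths, and $X'=X$.

Finally, if $E$ is a half-spinor bundle, then $w(\ell_\gamma(X))=2\varepsilon(\gamma)$ for every simple $\gamma$, by Lemma \ref{lem.simple}. Two Dirac isospectral spin structures on $X$ therefore differ by a character that is trivial on all simple curves. They are equal.
\end{proof}

\appendix
\section{Second variation of the energy}\label{sec.app}

We keep the notation of \S\ref{sec.energy}. Let $H=\operatorname{diag}(1,-1)$ on $V_0=K_X^{1/2}\oplus K_X^{-1/2}$. Let $d_0$ be the exterior derivative on $\operatorname{End}V_0$-valued forms defined by the flat connection $\nabla_0=\nabla^{h_0}+\Psi_0$. We have $\Psi_0=\varphi+\varphi^*$, where $\varphi$ is a $(1,0)$-form with values in $\Hom(K_X^{1/2},K_X^{-1/2})$.

A holomorphic quadratic differential $q$ is a $(1,0)$-form with values in the opposite block, $\Hom(K_X^{-1/2},K_X^{1/2})$. The forms $q+q^*$ are $d_0$-closed. By the Eichler--Shimura isomorphism, every class in $H^1(\Gamma,\mathfrak{sl}(2,\bbR))$ has a unique representative of this type; see \cite{Goldman84, Hitchin}.

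\begin{proof}[Proof of Proposition \ref{prop.down}]
Realize $\sigma_\tau$ as the holonomy of a smooth family of flat $SL(2,\bbC)$-connections on $V_0$,
\[
\nabla_\tau=\nabla_0+\tau\alpha+\tau^2\beta+O(\tau^3).
\]
Up to a sign convention, the cohomology class of $\alpha$ is that of $iu$. A gauge transformation $e^{\tau\xi}$ changes $\alpha$ by $d_0\xi$. We may therefore assume that $\alpha=i\Psi_1$, where $\Psi_1=q+q^*\ne0$.

We use the fixed metric $h_0$ for all $\tau$. Since $\alpha$ is skew-Hermitian, the Hermitian part of $\nabla_\tau$ differs from $\Psi_0$ only at second order. Thus
\begin{equation}\label{eq.second}
\mathcal E(\sigma_\tau,h_0)=A+2\tau^2\re\int_X\tr(\beta\wedge*\Psi_0)+O(\tau^3).
\end{equation}
The Hodge star acts by $-i$ on $(1,0)$-forms and by $i$ on $(0,1)$-forms. Moreover $[H,\varphi]=-2\varphi$ and $[H,q]=2q$. Hence
\[
*\Psi_0=\tfrac i2[H,\Psi_0]=-\tfrac i2\,d_0H,\qquad*\Psi_1=-\tfrac i2[H,\Psi_1].
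\]
The second identity gives
\[
\int_X|\Psi_1|^2\,\vol=\int_X\tr(\Psi_1\wedge*\Psi_1)=i\int_X\tr(H\,\Psi_1\wedge\Psi_1).
\]
At order $\tau^2$, the flatness of $\nabla_\tau$ says that $d_0\beta=-\alpha\wedge\alpha=\Psi_1\wedge\Psi_1$. By the first identity and Stokes' theorem,
\[
\int_X\tr(\beta\wedge*\Psi_0)=-\frac i2\int_X\tr(H\,d_0\beta)=-\frac12\int_X|\Psi_1|^2\,\vol.
\]
Substituting in (\ref{eq.second}), we obtain
\[
\mathcal E(\sigma_\tau,h_0)=A-\tau^2\int_X|\Psi_1|^2\,\vol+O(\tau^3),
\]
which is less than $A$ for small $\tau\ne0$.
\end{proof}

\end{document}
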